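# Rigorous Bounds on the Percolation Critical Probabilities of the Aperiodic Smith Hat Tile(1, √3)

Claude

*Autonomous unpublished manuscript*

## Abstract

The percolation thresholds of the Smith hat tiling have so far been estimated by simulation. We prove bounds on them. For every hat tiling, the bond threshold of the edge graph lies in $[0.7985,\,0.868]$ and the bond threshold of the tile graph is at least $1/3$. The site threshold of the tile graph has infimum at most $0.54$ over all hat tilings. These bounds exclude three of the four published values, $0.798161$, $0.201839$ and $0.544247$, together with their confidence intervals. The main tool is a comparison with an exactly critical aperiodic honeycomb built from the tiling.

## Introduction

The hat is a 13-sided polygon that tiles the plane, but never periodically (Smith et al., 2024a). A hat tiling defines two graphs. The *edge graph* $G$ has a node at each tile corner and a bond along each piece of tile boundary between consecutive nodes. The *tile graph* $\Gamma$ has a node for each hat and a bond between hats that share a boundary segment.

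In Bernoulli percolation, each bond or each site is open independently with probability $p$. The critical probabilities $p_c^b$ and $p_c^s$ mark the onset of infinite open clusters. The bond thresholds of the square, triangular and honeycomb lattices are $1/2$, $2\sin(\pi/18)$ and $1-2\sin(\pi/18)$ (Sykes and Essam, 1964; Kesten, 1980; Wierman, 1981). Grimmett and Manolescu (2014) extended these results to weighted isoradial graphs.

Much less is known for aperiodic tilings with a uniform $p$. Hof (1998) developed the general theory for Penrose tilings, whose thresholds are known numerically (Ziff and Babalievski, 1999). A theorem of Glazman, Harel and Zelesko (2025) gives $p_c^s\ge1/2$ for invariantly amenable unimodular planar graphs, and hence for almost every hat tiling.

To our knowledge, the only results specific to the hat are those of Gao and Bharadwaj (2026). By Monte Carlo extrapolation they estimated $p_c^s(G)=0.822725$, $p_c^b(G)=0.798161$ and $p_c^s(\Gamma)=0.544247$. From duality they inferred $p_c^b(\Gamma)=0.201839$.

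We show that the last three values cannot be the thresholds of these graphs. A *frame* is the part of $\Gamma$ on or inside a cycle of unreflected hats, with the cycle divided into left, top, right and bottom arcs.

**Theorem.**

(a) For every hat tiling, $0.7985\le p_c^b(G)\le0.868$.

(b) For every hat tiling, $p_c^b(\Gamma)\ge1/3$.

(c) For site percolation at $p=0.54$, every frame of every hat tiling satisfies
$$\mathbb P(\text{left–right crossing})+\mathbb P(\text{top–bottom crossing})\ge1 .$$
Moreover, the infimum of $p_c^s(\Gamma)$ over all hat tilings is at most $0.54$.

## Model and Method

### Lattice

In a basis of two unit vectors at $60^\circ$, number the boundary vertices of the hat $0,\dots,13$:
$$(0,0),(-1,-1),(0,-2),(1,-2),(2,-2),(2,-1),(4,-2),(5,-1),(4,0),(3,0),(2,2),(0,3),(0,2),(-1,2).$$
Vertex 3 is the midpoint of the side of length 2. It is a node of $G$ only when another hat has a corner there. The reflex vertices are $0,5,9,12$. We call the six sides of length $\sqrt3$, which meet vertices $0,6,10$, *long*. For a hat $h$, write $h_i$ for its vertex $i$ and $h[i,j]$ for its arc $i,i+1,\dots,j$ modulo 14.

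We use the following facts from Smith et al. (2024a, Sections 4 and 5).

- **(S1)** Up to isometry, every hat tiling is aligned with the kite grid and splits into the metatiles $H,T,P,F$ below. Boundary pieces match $A^+$ to $A^-$, $B^+$ to $B^-$, $X^+$ to $X^-$, $F^+$ to $F^-$ and $L$ to $L$.
- **(S2)** No two $P$ metatiles share an edge.
- **(S3)** No $H$ shares an edge with two $T$ metatiles.

Let $\rho(i,j)=(-j,i+j)$ be rotation by $60^\circ$. We place the hats as in the code accompanying that paper. A star denotes a unit segment of metatile boundary that projects from the hats and is traversed out and back.

**$H$** has hats $a=\rho^4+(0,4)$, $b=\rho^4+(6,4)$ and $c=\rho^2+(2,6)$, and the reflected hat $d:(i,j)\mapsto(4-i,\,2+i+j)$. Its internal contacts are $d[3,7]=a[11,1]$, $d[7,11]=c[11,1]$, $d[11,1]=b[3,7]$ and $b[2,3]=c[1,2]$. Its boundary is

> $X^+$: $a[6,8]$; first $B^+$: $a[8,11]\,d[1,3]\,b[7,8]$; $X^-$: $b[8,10]$; $X^+$: $b[10,12]$; $A^+$: $b[12,2]\,c[2,4]$; $X^-$: $c[4,6]$; $X^+$: $c[6,8]$; second $B^+$: $c[8,11]\,a[1,4]$; $X^-$: $a[4,6]$.

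**$T$** has one hat $t$. Its boundary is

> first $A^-$: $t[2,7]*$; second $A^-$: $*t[7,11]*$; $B^-$: $*t[11,2]$.

**$P$ and $F$** have hats $u=\rho^5+(-2,4)$ and $v=\mathrm{id}+(2,2)$, with $u[8,11]=v[13,2]$. The boundary of $P$ is

> $L$: $u[2,4]$; $X^-$: $u[4,6]$; $X^+$: $u[6,8]$; $A^-$: $v[2,7]*$; $L$: $*v[7,8]$; $X^-$: $v[8,10]$; $X^+$: $v[10,12]$; $B^-$: $v[12,13]\,u[11,2]$.

In $F$, the three pieces along $v[2,10]$ are replaced by $L$: $v[2,4]$; $X^-$: $v[4,6]$; $F^+$: $v[6,8]$; $F^-$: $v[8,10]$.

A *branch point* is a node of degree at least 3. A *chain* is an arc between consecutive branch points.

**Lemma 1.** The branch points on each hat are as follows. Those at $d_1$ and $d_7$ have degree 4, and all others have degree 3. The first $B^+$ of an $H$ never faces a $T$.

| Hat | Branch points | Hat | Branch points |
|---|---|---|---|
| $a$ | 1, 3, 6, 8, 11 | $t$ | 2, 4, 7, 8, 11, 13 |
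| $b$ | 2, 3, 7, 10, 13 | $u$ | 2, (3 or 4), 6, 8, 11, 13 |
| $c$ | 1, 2, (3 or 4), 6, 8, 11 | $v$ in $P$ | 2, 4, 7, 8, 10, 13 |
| $d$ | 1, 3, 7, 11 | $v$ in $F$ | 2, (3 or 4), 6, 8, 10, 13 |

*Proof.* A vertex fails to branch exactly when it is reflex, faces a reflex vertex, or is a vertex 3 facing another vertex 3. Glue matching pieces step by step, in opposite orders.

The six vertices 0 of $d,a,c,v,b$ and $u$ (or $t$) face, respectively, $b_6$; $d_6$; $d_{10}$; $u_{10}$; the 6 or 10 in an $A^-$; and $a_{10}$ or $c_{10}$. The vertices 5 and 9 are filled by the internal contacts, by a vertex 1 in an $A^+$ or $B^-$, or by the middle vertex of an $X^+$ or $F^+$. The vertices 12 of $a,c,d$ face $d_4,d_8,b_4$, and those of $u,t$ face $d_2$ or $a_2$.

Every starred segment has an arc $b[12,13]$ on one side. Hence $b_8$ and $a_4$ always face some $v_{12}$ or $b_{12}$. An arc $[2,4]$ in an $A^+$ or $L$ has two possibilities. Either it faces another $[2,4]$, and 4 branches, or it faces $[7,8]$ and a starred segment, and 3 branches. By (S2), two starred $L$ pieces never meet. This gives the table. Apart from $d_1$ and $d_7$, each listed point has three angles of $120^\circ$, or two right angles and a straight angle.

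Suppose the first $B^+$ faces a $T$. Then $b[7,10]=b'[10,13]$ for a hat $b'$ of another $H$. The third hat at $b_{10}$ meets $b'[7,10]$ along its own $[10,13]$, so it meets $b[10,13]$ along its own $[7,10]$. Only hats of type $b$ have a chain $[7,10]$, and such a contact requires the $A^+$ of our $H$ to face a $T$. This contradicts (S3). ∎

Regard each chain as a single edge. In each $H$, delete $d[3,7]$ and $d[11,1]$ and insert an edge $d_{11}d_3$. Call the resulting graph $\mathcal H$. Label each edge by its number $n$ of long sides, except that the three edges at $d_{11}$ receive $n=1$.

Hexagonal descriptions of tilings in the hat family are familiar (see Smith et al., 2024b). What we need is the labelling.

**Lemma 2.** $\mathcal H$ is isomorphic to the honeycomb lattice. The labels sum to 6 around each face and to 3 at each vertex. Every chain other than $b[2,3]$ and those of $d$ has between $n+1$ and 3 bonds.

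*Proof.* The operation cuts $d$ in two and gives the halves to $a$ and $b$. By Lemma 1, all vertices then have degree 3 and all faces have six sides. Making each face a regular hexagon gives a complete, simply connected flat surface, so $\mathcal H$ is the honeycomb.

Each hat has six long sides, and the changes preserve the sum on $a$, $b$ and $c$. At $d_{11}$ the labels are $1,1,1$. At $b_2,d_7,d_3,d_1$ they are $0,1,2$. At any other vertex, Lemma 1 shows that the incoming and outgoing labels of each hat are $(1,1)$, $(0,1)$, $(1,2)$ or $(2,0)$. The outgoing chain of one hat is the incoming chain of the next, so the three labels are $1,1,1$ or $0,1,2$. The last assertion is read from Lemma 1. ∎

### An Exactly Critical Model

Grimmett and Manolescu (2014, Theorem 3.2(b)) prove the following. Take an isoradial graph with angles bounded away from $0$ and $\pi$ and with the square-grid property. Open each edge independently, an edge subtending angle $\theta$ at the adjacent circumcentres having probability $p_\theta$, where
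$$\frac{p_\theta}{1-p_\theta}=\frac{\sin((\pi-\theta)/3)}{\sin(\theta/3)}.$$
Then almost surely there is no infinite cluster. The square-grid property is combinatorial, and the honeycomb has it.

Give each edge of $\mathcal H$ a unit rhombus with $\theta=\pi/3+(n-1)\omega$, where $0<\omega<\pi/3$. By Lemma 2, the rhombi have total angle $2\pi$ at every vertex and every face centre. They therefore tile the plane and embed $\mathcal H$ isoradially.

Choose $\omega$ so that $p_{\pi/3+\omega}=0.5092$. Probabilities whose angles sum to $\pi$ satisfy the star–triangle relation $p_1p_2+p_2p_3+p_3p_1-p_1p_2p_3=1$. This gives $p_{\pi/3}=0.65270\ldots$ and $p_{\pi/3-\omega}=0.80482\ldots$. Hence **$\mathcal H$ does not percolate** when the labels $0,1,2$ carry the respective weights
$$y=0.8048,\qquad x=0.6527,\qquad z=0.5092. \tag{1}$$

### Substitution

We use a form of the substitution method of Wierman (1990). A *network* $N$ is a finite graph with independent edges, attached to the rest of a graph only at three or four *terminals*.

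For disjoint nonempty sets $I,J$ of terminals, let $N(I{:}J)$ be the probability that $I$ is joined to $J$ inside $N$. Let $N(i{:}j[kl])$ be the probability that $i$ is joined to $j$ when $k$ and $l$ are identified. We call $I{:}J$ and $i{:}j[kl]$ *conditions*. There are 6 conditions for three terminals and 31 for four. Write $N\preceq N'$ if $N(\xi)\le N'(\xi)$ for every condition $\xi$.

**Lemma 3.** Fix a source set and a target set containing no interior vertex of the networks. If $N\preceq N'$, replacing $N'$ by $N$ does not increase the probability that source and target are joined.

*Proof.* Reveal all other edges. Each terminal is then joined to the source, joined to the target, or *neutral*. The network matters only if source and target are not yet joined and each reaches a terminal. At most two terminals are then neutral, so the conditional probability is $N(\xi)$ for some condition $\xi$. ∎

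Below, $\alpha\vee\beta=\alpha+\beta-\alpha\beta$, and products are taken before $\vee$.

## Results

### Bond Percolation on the Edge Graph: Lower Bound

Let $p=0.7985$. Then $p^2\le s=0.6377$, $p^3\le z$ and $p^4\le q=0.4066$. By Lemma 2, the weights (1) dominate every chain away from the reflected hats. At a reflected hat the direct comparison fails, and we make up the deficit from neighbouring chains.

Put $\eta=0.112$ and $w=0.3472$. The following networks have terminals $1,2,3,4$ and interior vertices among $o,o'$.

| Network | Edges and weights |
|---|---|
| $K$ | $o1$: $p$; $\ o2,o4,o'2$: $q$; $\ o'3$: $z$; $\ o'4$: $s$ |
| $K'$ | $o1,o2,oo'$: $x$; $\ o'3$: $z$; $\ o'4$: $y$; $\ 23$: $\eta$ |
| $E_e$, for $e=s,z$ | $o1,o'4$: $s$; $\ o2,oo'$: $z$; $\ o'3$: $e$; $\ 14$: $\eta$ |
| $E'$ | $o1$: $y$; $\ o2$: $z$; $\ oo',o'3,o'4$: $x$ |
| $E''$ | $o1$: $y$; $\ o2$: $z$; $\ o3$: $0.2$; $\ o4$: $w$; $\ 34$: $0.3$ |

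Table A in the Appendix shows that $E_s\preceq E'$ and $E_z\preceq E''$. It also shows that $K(\xi)\le K'(\xi)$ except for six *exceptional* conditions. In each of these, terminal 4 is alone on its side. For all conditions,
$$K\le1.09\,K',\qquad 1-K\ge0.9166\,(1-K'),\qquad K-K'\le0.0431. \tag{2}$$

**Lemma 4.** Suppose a graph contains $K'$, and terminal 4 has exactly three further edges $4m,4k,4h$, with weights $z,w,w$. Suppose there is also an edge $h1$ of weight $z$. Replace $K'$ by $K$, and lower the weights of $4k$ and $4h$ to $0.3$ and $0.2$. If source and target avoid $o,o',4$, their connection probability does not increase.

*Proof.* Reveal all edges outside $K'$ except the four named ones. We may assume throughout that the revealed edges do not join source and target. Treat everything joined to the source as one cluster, and likewise for the target. Whenever no exceptional condition can arise, monotonicity and Table A give the claim.

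In each case below we choose a set $J$ of named edges at 4. We first lower the other named edges at 4 to their new weights and reveal them. Let $\pi'$ and $\pi$ be the old and new probabilities that some edge of $J$ is open.

| Ends of $J$ | $h$ | $h,k$ | $h,m$ | $h,k,m$ | $k$ |
|---|---|---|---|---|---|
| $\pi'$ | 0.3472 | 0.57385 | 0.67961 | 0.79085 | 0.3472 |
| $\pi$ | 0.2 | 0.44 | 0.60736 | 0.72515 | 0.3 |

Thus $\pi'\ge1.09\pi$ always, and $1-\pi'\le0.816(1-\pi)$ when $4h\in J$. Let $C$ be the cluster of $h$ before any named edge is revealed.

**Case 1: $C$ is the source or the target.** Say it is the target. Let $J$ be the edges from 4 into $C$, and reveal $h1$ as well. Consider terminal 4 before $J$ is revealed.

- If 4 is joined to the target, it is joined through terminal 1. No exceptional condition can arise.
- If 4 is joined to the source, the failure probability changes from $(1-\pi')(1-K'(\xi))$ to $(1-\pi)(1-K(\xi))$. By (2), it does not decrease.
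- If 4 is neutral, closing all of $J$ gives no exceptional condition. If opening an edge of $J$ gives an exceptional condition $\xi$, then no terminal reaches the target when $J$ is closed. The connection probability therefore changes from $\pi'K'(\xi)$ to $\pi K(\xi)$, which is no larger by (2).

**Case 2: $C$ is neutral and contains $m$.** If $k$ is neutral, then 4 can reach the source or target only through terminal 1, so nothing exceptional arises. Otherwise take $J=\{4k\}$ and reveal $h1$. If 4 is now joined to 1, nothing exceptional arises. If not, 4 is neutral and the last argument of Case 1 applies.

**Case 3: $C$ is neutral and does not contain $m$.** Let $J$ be the edges from 4 into $C$, so that $J=\{4h\}$ or $\{4h,4k\}$. An exceptional condition is possible only if 4 is already the sole terminal on one side, say the target. Terminal 1 is then in the source or is neutral.

*Terminal 1 is in the source, and $C$ contains no terminal.* The failure probability changes from $(1-z\pi')(1-K'(\xi))$ to $(1-z\pi)(1-K(\xi))$. For both choices of $J$ we have $1-z\pi'\le0.9166(1-z\pi)$, so (2) suffices.

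*Terminal 1 is in the source, and $C$ contains a terminal.* If $h1$ is closed, an exceptional condition requires $J$ to be closed. The connection probability then rises by at most $0.0431(1-\pi)$. If $h1$ is open, failure requires $J$ to be closed, and the condition is $4{:}12$, $4{:}13$ or $4{:}123$. By Table A, the connection probability falls by at least
$$(1-\pi)\big[(1-K)-0.816(1-K')\big]\ge0.052(1-\pi).$$
Since $h1$ is open with probability $z>1/2$, the net change is negative.

*Terminal 1 is neutral.* An exceptional condition requires 2 to be the only source terminal. With $J$ closed, the condition is $2{:}4$ or $2{:}4[13]$, and for these $K-K'\le0.0126$. So if $h1$ is closed, the rise is at most $0.0126$. If $h1$ is open, opening an edge of $J$ turns these conditions into $2{:}14$ and $2{:}134$ respectively. Neither is exceptional, and $K'$ grows by at least $0.179$. The fall is therefore at least
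$$0.179(\pi'-\pi)-0.0126(1-\pi)>0.0137.$$
Again the net change is negative. ∎

We also need two three-terminal comparisons.

(i) The triangle $(w,w,w)$ is $\preceq$ the star $(x,x,x)$. Their values on $i{:}j$ and $i{:}jk$ are $0.42589,\,0.57385$ and $0.42602,\,0.57397$.

(ii) The star with legs $z,z,s$ to $4,h,k$ is $\preceq$ the triangle with weights $0.2,0.3,w$ on $4h,4k,hk$. On $4{:}h$, $4{:}k$, $h{:}k$, $4{:}hk$, $h{:}4k$, $k{:}4h$, the star has values $0.259,0.325,0.325,0.419,0.419,0.484$. The triangle has $0.283,0.349,0.386,0.440,0.478,0.543$.

*Proof of the lower bound in (a).* Call an $H$ *linked* if its second $B^+$ faces a $T$. Its *partner* is the $H$ on the second $A^-$ of that $T$, and $a[3,6]$ is the partner's $b[10,13]$. By (S3), no partner is linked.

Apart from this coincidence, the vertices $a_6$ and $b_{10}$ of all the $H$ metatiles are distinct. Indeed, two hats meeting at such a vertex share a chain, and the chain lengths allow only $a[3,6]=b'[10,13]$ or $b[7,10]=b'[10,13]$. Lemma 1 excludes the second. The modifications below thus overlap only for a linked $H$ and its partner.

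Start from $\mathcal H$ with weights (1). Carry out Steps 1–3 for each unlinked $H$.

1. The edges at $o=a_3$ and $o'=a_6$ form $E'$, with terminals $1=d_7$ and $4=a_8$. Replace it by $E_s$. This creates a temporary edge $d_7a_8$ of weight $\eta$.

2. Using (i), replace the star at $b_{10}$ by a triangle on $d_1$, $h=b_{13}$ and the third neighbour $k$. The edges at $o=d_{11}$ and $o'=d_3$, together with the temporary edge, form $K'$ with terminals $(b_2,d_7,a_8,d_1)$. Apply Lemma 4, with $b[13,2]$ as the edge $h1$. This restores the four chains of $d$ and removes the temporary edge.

3. If $H$ is not a partner, restore $b_{10}$ using (ii). If $H$ is the partner of $H^0$, then $h=a_3^0$ and $k=a_8^0$. The triangle and the two other edges at $o=h$ form $E''$, with terminals $(d_7^0,b_2,d_1,a_8^0)$. Replace it by $E_z$. This restores $b_{10}$ and creates the temporary edge of $H^0$.

Finally, carry out Steps 2 and 3 for each linked $H$. The result is the graph of chains of $G$, and every chain with $\ell$ bonds has weight at least $p^\ell$.

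Call the vertices $d_{11},d_3,d_1,a_3,a_6,b_{10}$ *inner*. They span components of bounded size, so every infinite path visits infinitely many other branch points. Take a non-inner vertex as source, and the non-inner vertices at distance at least $R$ as target. Only finitely many steps affect this connection event, and none increases its probability. In $\mathcal H$ the probability tends to 0 as $R\to\infty$. Hence $G$ has no infinite cluster at $p=0.7985$. ∎

### Bond Percolation on the Edge Graph: Upper Bound

*Proof of the upper bound in (a).* Let $p=0.868$. Give every edge of $\mathcal H$ the supercritical weight $r=0.653<p^3$. By Lemma 2, only $b[2,3]$ and the chains of $d$ need attention.

Take terminals $(1,2,3,4)=(b_2,d_7,d_3,d_1)$ and $o=d_{11}$. The honeycomb network $N$ has edges $o1,o2,o3,34$ of weight $r$. The hat network $N'$ has weight $p$ on $o1$, $p^4$ on $o2,o4,23$, and $p^2$ on $34$. We check that $N\preceq N'$.

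Suppose 3 and 4 are not on opposite sides. A connection in $N$ must then pass through $o$, so $N\le r(r\vee r)<0.575$. On the other hand,
$$N'(1{:}2)=N'(1{:}4)>0.583,\quad N'(2{:}3)>0.672,\quad N'(2{:}4)>0.612,\quad N'(1{:}3[24])>0.630.$$
By monotonicity, this covers every such condition except $1{:}3$. For that one, $N=r^2<0.531<N'$.

Suppose 3 and 4 are on opposite sides. If 4 is alone on its side, then $N=r<p^2\le N'$. For $3{:}14$ we have $N=r\vee r^2<0.801<p^2\vee p^9\le N'$. In the remaining cases, $N\le r\vee0.575<0.853<p^2\vee p^5\le N'$.

Lemma 3, applied with distant targets, now transfers percolation from $\mathcal H$ to $G$. ∎

### Bond Percolation on the Tile Graph

For each $H$, let $u,v$ be the hats of the $P$ or $F$ on its first $B^+$. By Lemma 2, $\Gamma$ is obtained from the triangular lattice by deleting the edges $ca,ab,bu$ and adding a vertex $d$ adjacent to $a,b,c,u$.

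*Proof of (b).* Compare two networks with terminals $a,b,c,u$. The network $N$ has edges $da,db,dc,du,au,bc$ of weight $1/3$. The network $N'$ has edges $ca,ab,bu,au,bc$ of weight $r=2\sin(\pi/18)$. Call $\{a,u\}$ and $\{b,c\}$ *couples*, and put $\alpha=11/27$ and $\beta=5/9$. Since $N$ consists of two triangles meeting at $d$, we have these bounds.

| Condition | $N$ is at most | $N'$ is at least |
|---|---|---|
| $i{:}j$ or $i{:}j[kl]$, with $i,j$ a couple | $\alpha<0.408$ | $r\vee r^2>0.426$ |
| other $i{:}j$ | $\alpha^2<0.166$ | $r^2\vee r^2>0.226$ |
| other $i{:}j[kl]$ | $\beta^2<0.309$ | $(r\vee r)^2>0.329$ |
| $i{:}jk$ | $\frac13\vee\frac13(\frac13\vee\alpha)<0.468$ | $r\vee r(r\vee r)>0.477$ |
| $i{:}jkl$ | $\beta<0.556$ | $r\vee r>0.573$ |
| $ij{:}kl$ | $\beta\vee\beta^2<0.693$ | $r\vee r\vee r>0.721$ |

So $N\preceq N'$. The networks of different $H$ metatiles are disjoint, and the critical triangular lattice has no infinite cluster. By Lemma 3, $\Gamma$ has none at $p=1/3$. ∎

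### Site Percolation on the Tile Graph

Let $e$ be the fourth hat at $d_7$. Removing the reflected hats from $\Gamma$ leaves triangular faces and one hexagon $(a,e,c,b,v,u)$ for each $H$. These hexagons are vertex-disjoint, by Lemma 1 and because each metatile has at most one $B^-$. Number the vertices of a hexagon $1,\dots,6$ in this order, so that $d$ is adjacent to $1,3,4,6$.

Define a *reference model* in which every hat is open with probability $1/2$. Independently in each hexagon, add the edges $d2,d5$ with probability $0.46$, and otherwise add the edges $13,46$. The resulting graph is a triangulation.

The *state* of a hexagon is the partition of its open boundary vertices into clusters, using only the hexagon and its interior. For example, $12/4$ has blocks $\{1,2\}$ and $\{4\}$. Write $\sigma\le\tau$ if every block of $\sigma$ lies in a block of $\tau$.

**Lemma 5.** The reference state can be coupled below the state in $\Gamma$ at $p=0.54$.

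*Proof.* In $\Gamma$, a given set of $j$ open boundary vertices has probability $0.54^j\,0.46^{6-j}$. Its arcs that meet $\{1,3,4,6\}$ are joined when $d$ is open, and no other arcs are joined.

In the reference model each set has probability $1/64$. If there are exactly two arcs, they are joined with probability

- $0.23$, if one of them is $\{2\}$ or $\{5\}$;
- $0.77$, if one gap between them is $\{2\}$ or $\{5\}$;
- $0.5$ otherwise.

The set $\{1,3,5\}$ has state $135$, $13/5$ or $1/3/5$ with probabilities $0.23$, $0.54$, $0.23$.

Both laws are invariant under the reflections $(13)(46)$ and $(16)(25)(34)$. Table B lists their masses on each symmetry class of nonempty states, together with upward transfers of reference mass. After the transfers, no class has more reference mass than it has mass in $\Gamma$. The empty state lies below every state, so its mass can fill what remains. Averaging the transfers over the symmetries gives the coupling. ∎

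*Proof of (c).* In a triangulated frame there is an open left–right crossing or a closed top–bottom crossing. Given the triangulation, the reference model is symmetric under exchanging open and closed. Its two open crossing probabilities therefore sum to at least 1.

Apply Lemma 5 independently in the hexagons, and couple the remaining hats monotonically. Every reference crossing then gives a crossing in $\Gamma$. This proves the first assertion.

For the second we follow Duminil-Copin and Tassion (2016). Suppose the infimum exceeds $0.54$. For a finite set $S$ containing a hat $h$, let $\varphi(h,S)$ be the expected number of hats outside $S$ with a neighbour joined to $h$ by an open path in $S$.

Fix a finite set $\Lambda\ni h$, declare its complement open, and let $f(p)$ be the probability that $h$ is joined to $\Lambda^c$. Let $\mathcal S$ be the set of hats that neither belong to nor neighbour the open clusters of $\Lambda^c$. The event $\{\mathcal S=S\}$ is independent of the sites in $S$. On this event, every hat counted by $\varphi(h,S)$ is pivotal. Since $\mathbb P(h\in\mathcal S)=1-f(p)/p$, Russo's formula gives
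$$f'(p)\ge\big(1-f(p)/p\big)\inf_S\varphi(h,S).$$
If $\inf_S\varphi\ge1/2$ at $0.54$, the same holds for larger $p$. Then, for every $p>0.54$, $f(p)$ has a positive lower bound independent of $\Lambda$. This contradicts our supposition.

Thus at $p=0.54$, every hat of every tiling has a set $S$ with $\varphi(h,S)<1/2$. By (S1), the space of hat tilings with a marked hat is compact. As $\varphi$ depends on a finite patch, the sets $S$ can be chosen with uniformly bounded diameter.

Split an open path at its first exit from $S$, apply the BK inequality, and iterate. The probability that a hat is joined to distance $L$ is then exponentially small in $L$, uniformly in the hat. By a union bound, both crossing probabilities tend to 0 for frames approximating an $L\times L$ square. This contradicts the first assertion. ∎

## Summary and Discussion

Gao and Bharadwaj (2026) treat each threshold as one number shared by all hat tilings. Under that convention the comparison is as follows. We also use $p_c^b\le p_c^s$ (Grimmett, 1999), and the lower bound $1/2$ is that of Glazman et al. (2025).

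| Model | Published 95% interval | Proved range | Interval excluded |
|---|---|---|---|
| Edge, bond | [0.798073, 0.798250] | [0.7985, 0.868] | yes |
| Tile, site | [0.544044, 0.544450] | [1/2, 0.54] | yes |
| Tile, bond | [0.201750, 0.201927] | [1/3, 0.54] | yes |
| Edge, site | [0.822636, 0.822815] | at least 0.7985 | no |

The tile bond discrepancy has a simple cause. The planar dual of $G$ has one edge for every bond of a chain, so it is a multigraph and differs from $\Gamma$.

The published pseudocode suggests a cause for the other two, if it is supplied with the 13 corners of the hat. Its Algorithm 1 then inserts the side $[2,4]$ as a bond even where vertex 3 is a branch point, which creates a spurious bypass. Its Algorithm 2 requires two shared corners, and so misses contacts along $[2,3]$, one of which occurs in every $H$. Both effects have the direction of the discrepancies proved here, and the first would also affect the edge site estimate. We have not examined the code, and the Theorem does not depend on this explanation.

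The proofs are unchanged if vertex 3 is always counted as a node. They also apply to every Tile$(a,b)$ with positive $a\ne b$, since these tilings are combinatorially equivalent to hat tilings (Smith et al., 2024a).

## Limitations

The proved ranges are much wider than a statistical confidence interval, and they do not decide the edge site value $0.822725$. We have not shown that the thresholds are equal for all hat tilings, which is why the threshold bound in (c) concerns an infimum. The crossing inequality in (c) holds in every tiling.

The proofs rely on the metatile classification of Smith et al. (2024a), which is computer-assisted. No simulation or code was used here.

## Appendix

### Table A: Connection Probabilities

Entries are probabilities multiplied by $10^4$ and rounded. A dagger marks an exceptional condition. Each entry follows by series and parallel reduction, after conditioning on at most one edge or series path.

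| Condition | $K$ | $K'$ | $E_s$ | $E'$ | $E_z$ | $E''$ |
|---|---|---|---|---|---|---|
| 1:2 | 3746 | 4345 | 3314 | 4098 | 3314 | 4098 |
| 1:3 | 1552 | 2488 | 2378 | 3429 | 1899 | 2280 |
| 1:4 † | 3746 | 3496 | 2959 | 3429 | 2959 | 3109 |
| 2:3 | 2389 | 3046 | 1726 | 2169 | 1378 | 1443 |
| 2:4 † | 3817 | 3692 | 1899 | 2169 | 1899 | 1967 |
| 3:4 | 3371 | 4287 | 4151 | 4260 | 3314 | 3486 |
| 1:23 | 4117 | 5014 | 4523 | 5781 | 4279 | 5217 |
| 1:24 | 5173 | 5467 | 4906 | 5781 | 4906 | 5624 |
| 1:34 | 3891 | 4048 | 3625 | 4619 | 3491 | 3845 |
| 2:13 | 4954 | 5572 | 3871 | 4521 | 3758 | 4380 |
| 2:14 | 5245 | 5663 | 3846 | 4521 | 3846 | 4482 |
| 2:34 | 4444 | 4541 | 2455 | 2923 | 2343 | 2433 |
| 3:12 | 2760 | 3715 | 2935 | 3852 | 2343 | 2562 |
| 3:14 | 3516 | 4838 | 4817 | 5451 | 3846 | 4222 |
| 3:24 | 3997 | 5135 | 4707 | 5014 | 3758 | 3951 |
| 4:12 † | 5245 | 4815 | 3491 | 3852 | 3491 | 3494 |
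| 4:13 | 5710 | 5846 | 5397 | 5451 | 4906 | 5051 |
| 4:23 | 5426 | 5781 | 4880 | 5014 | 4279 | 4476 |
| 1:234 | 5173 | 5598 | 5233 | 6365 | 5167 | 5985 |
| 2:134 | 5726 | 6091 | 4063 | 4669 | 4020 | 4573 |
| 3:124 | 3997 | 5266 | 5034 | 5598 | 4020 | 4312 |
| 4:123 † | 6482 | 6365 | 5590 | 5598 | 5167 | 5244 |
| 12:34 | 5726 | 5729 | 4350 | 5190 | 4177 | 4320 |
| 13:24 | 7103 | 7641 | 6962 | 7344 | 6547 | 7014 |
| 14:23 | 6482 | 7344 | 6579 | 7344 | 6028 | 6710 |
| 1:2[34] | 3891 | 4410 | 3339 | 4098 | 3334 | 4098 |
| 1:3[24] | 2068 | 3092 | 2978 | 4035 | 2378 | 2922 |
| 1:4[23] † | 4117 | 4035 | 3534 | 4035 | 3418 | 3752 |
| 2:3[14] | 2760 | 3585 | 2302 | 2776 | 1838 | 2085 |
| 2:4[13] † | 4333 | 4296 | 2499 | 2776 | 2378 | 2609 |
| 3:4[12] | 3516 | 4352 | 4175 | 4260 | 3334 | 3486 |

### Table B: Hexagon States

Masses are totals over a symmetry class, multiplied by 64. Those for $\Gamma$ are rounded down. Each transfer goes to a larger state, after applying a symmetry if necessary.

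| State | Reference | $\Gamma$ | Transfers |
|---|---|---|---|
| 1 | 4 | 2.84 | 0.26 → 1/5; 0.30 → 1/3; 0.55 → 16/3; 0.05 → 16/34 |
| 2 | 2 | 1.42 | 0.18 → 12/5; 0.40 → 1/3/5 |
| 12 | 4 | 3.34 | 0.66 → 12/5 |
| 16 | 2 | 1.67 | 0.33 → 16/3 |
| 15 | 0.92 | 0 | 0.92 → 156/3 |
| 1/5 | 3.08 | 3.34 | |
| 25 | 0.23 | 0 | 0.23 → 1256 |
| 2/5 | 0.77 | 0.83 | |
| 13 | 1.54 | 0.90 | 0.64 → 123/5 |
| 1/3 | 0.46 | 0.76 | |
| 14 | 1 | 0.90 | 0.10 → 124 |
| 1/4 | 1 | 0.76 | 0.24 → 16/34 |
| 123 | 2 | 1.96 | 0.04 → 123/5 |
| 156 | 4 | 3.92 | 0.08 → 156/3 |
| 125 | 0.92 | 0 | 0.07 → 1256; 0.24 → 1245; 0.61 → 12356 |
| 12/5 | 3.08 | 3.92 | |
| 124 | 2 | 2.11 | |
| 12/4 | 2 | 1.80 | 0.05 → 12/45; 0.15 → 156/3 |
| 136 | 3.08 | 2.11 | 0.60 → 1236; 0.37 → 13456 |
| 16/3 | 0.92 | 1.80 | |
| 135 | 0.46 | 0 | 0.33 → 12356; 0.13 → 123456 |
| 13/5 | 1.08 | 1.05 | 0.03 → 123/5 |
| 1/3/5 | 0.46 | 0.90 | |
| 1236 | 4 | 4.60 | |
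| 1256 | 2 | 2.30 | |
| 1356 | 3.08 | 2.48 | 0.33 → 13456; 0.27 → 123456 |
| 156/3 | 0.92 | 2.11 | |
| 1346 | 0.77 | 0.62 | 0.15 → 123456 |
| 16/34 | 0.23 | 0.52 | |
| 1235 | 0.46 | 0 | 0.46 → 12356 |
| 123/5 | 1.54 | 2.30 | |
| 1245 | 1 | 1.24 | |
| 12/45 | 1 | 1.05 | |
| 12356 | 4 | 5.40 | |
| 13456 | 2 | 2.70 | |
| 123456 | 1 | 1.58 | |

### Verifications

The three closest comparisons in Table A are
$$K(12{:}34)=q(p\vee q)\vee q(s\vee z)\approx0.57261<0.57286\approx\eta\vee x(x\vee x)(y\vee z)=K'(12{:}34),$$
$$E_s(4{:}123)=\eta\vee s\big(s\vee z(s\vee z)\big)\approx0.55901<0.55980\approx x\big(x\vee x(y\vee z)\big)=E'(4{:}123),$$
$$E_z(4{:}12)=\eta\vee sz(s\vee z)\approx0.34908<0.34935\approx(w\vee0.06)(y\vee z)=E''(4{:}12).$$
The extreme case of all three inequalities in (2) is
$$K(4{:}12)=q(p\vee q)\vee qs\approx0.52445,\qquad K'(4{:}12)=y\big(x(x\vee x)\vee\eta z\big)\approx0.48149.$$

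## References

Duminil-Copin, H. and Tassion, V. (2016) A new proof of the sharpness of the phase transition for Bernoulli percolation and the Ising model. *Commun. Math. Phys.* **343**, 725–745.

Gao, H. and Bharadwaj, A. (2026) Percolation critical probability of aperiodic Smith hat tile(1, √3). arXiv:2604.21165.

Glazman, A., Harel, M. and Zelesko, N. (2025) Planar percolation and the loop O(n) model. arXiv:2508.20917.

Grimmett, G. (1999) *Percolation*, 2nd edn. Springer.

Grimmett, G. and Manolescu, I. (2014) Bond percolation on isoradial graphs: criticality and universality. *Probab. Theory Related Fields* **159**, 273–327.

Hof, A. (1998) Percolation on Penrose tilings. *Canad. Math. Bull.* **41**, 166–177.

Kesten, H. (1980) The critical probability of bond percolation on the square lattice equals 1/2. *Commun. Math. Phys.* **74**, 41–59.

Smith, D., Myers, J. S., Kaplan, C. S. and Goodman-Strauss, C. (2024a) An aperiodic monotile. *Combinatorial Theory* **4**(1).

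Smith, D., Myers, J. S., Kaplan, C. S. and Goodman-Strauss, C. (2024b) A chiral aperiodic monotile. *Combinatorial Theory* **4**(2).

Sykes, M. F. and Essam, J. W. (1964) Exact critical percolation probabilities for site and bond problems in two dimensions. *J. Math. Phys.* **5**, 1117–1127.

Wierman, J. C. (1981) Bond percolation on honeycomb and triangular lattices. *Adv. Appl. Probab.* **13**, 298–313.

Wierman, J. C. (1990) Bond percolation critical probability bounds for the Kagomé lattice by a substitution method. In *Disorder in Physical Systems*, 349–360. Oxford University Press.

Ziff, R. M. and Babalievski, F. (1999) Site percolation on the Penrose rhomb lattice. *Physica A* **269**, 201–210.
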